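\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator*{\osc}{osc}

\title{Sharp H\"older regularity for the degenerate $p$-parabolic equation through finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Teixeira and Urbano proved that locally bounded weak solutions of
$$u_t-\mathrm{div}\left(|\nabla u|^{p-2}\nabla u\right)=f\in L^{q,r},\qquad p\ge2,$$
are H\"older continuous in space with the exponent
$$\alpha=\frac{(pq-n)r-pq}{q[(p-1)r-(p-2)]},$$
and in time with the corresponding intrinsic exponent. We give an elementary proof of their theorem, based on one energy estimate for $u(x+h,t)-u(x,t)$. It uses no compactness, no auxiliary boundary value problem, no De Giorgi or Moser iteration, and no regularity result for the homogeneous equation.

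\bigskip
\noindent{\bf Keywords:} Degenerate parabolic equations; sharp H\"older regularity; finite differences; intrinsic scaling.
\end{abstract}

\section{Introduction}

Bounded weak solutions of degenerate parabolic equations are H\"older continuous, as DiBenedetto showed by measuring oscillations in cylinders adapted to the solution itself \cite{DiB}. His method covers very general equations, but gives only a small exponent. For the model equation
\begin{equation}\label{eq}
u_t-\mathrm{div}\left(|\nabla u|^{p-2}\nabla u\right)=f\in L^{q,r},\qquad p\ge 2,
\end{equation}
the precise exponent was found by Teixeira and Urbano \cite{TU}. If $\frac1r+\frac n{pq}<1<\frac2r+\frac nq$, solutions are locally $C^{0,\alpha}$ in space and $C^{0,\alpha/\theta}$ in time, where
$$\alpha=\frac{(pq-n)r-pq}{q[(p-1)r-(p-2)]},\qquad \theta=p-(p-2)\alpha .$$

Their proof approximates $u$ by a solution of the homogeneous equation, and it draws on a good deal of theory. The approximation needs a bound for $u_t$, a compactness theorem \cite{Sim} and a passage to the limit in the nonlinear flux. The regularity then comes from the Lipschitz estimate for $p$-caloric functions, a deep result going back to DiBenedetto and Friedman \cite{DF}, and is made pointwise by the Campanato--Da Prato theorem. The later treatments we know of keep this perturbative scheme; see the survey \cite{TU2} and the nonlocal version \cite{Tav}. Comparison with a homogeneous boundary value problem, used for systems in \cite{LZ}, can take the place of compactness, but it still needs estimates for that problem.

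The aim of this paper is to prove the theorem of \cite{TU}, for all admissible exponents and with the same dependence on $\|u\|_{L^p}$, without this theory. Apart from Steklov averages and elementary real analysis, we use only the Gagliardo--Nirenberg inequality.

The idea is to compare $u$ with its own translates. The energy of $\delta_hu=u(\cdot+h,\cdot)-u$ controls $\nabla\delta_hu$, and therefore the second difference $\delta_h\delta_hu$. This makes the last term in
$$\delta_hu=\tfrac12\,\delta_{2h}u-\tfrac12\,\delta_h\delta_hu$$
an error term. Halving $h$ thus nearly halves $\delta_hu$, which gives any exponent below $1$, up to a contribution that is small with $f$. The obstacle is that a cutoff produces terms containing the unbounded factor $|\nabla u|^{p-2}$. We absorb them by weighting the energy with $K+u(x+h,t)^2+u(x,t)^2$. The value of $\alpha$ is then determined by scaling alone.

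Several ingredients have a history. The final rescaling (Theorem \ref{iteration}) is that of \cite{TU}. The closest precedent for the rest is the work of Brasco, Lindgren and Schikorra \cite{BLS} and of Brasco, Lindgren and Str\"omqvist \cite{BLSt} on the fractional $p$-Laplacian; see \cite{GL} for mixed local and nonlocal elliptic equations. These authors test the differenced homogeneous equation with powers of $\delta_hu$, pass from second to first differences and apply a Morrey-type embedding, raising the power by a Moser-type iteration. Here a single power suffices and the source stays in the equation. The identity above is the basis of Marchaud's inequality \cite{Mar}, and the weight is a finite difference form of Bernstein's classical device (see \cite{CDV} for an account). Deducing continuity in time from continuity in space is an idea of Kruzhkov \cite{Kru}. The bound for $\sup|u|$ uses a standard point selection, as in \cite{PQS}.

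\section{Basic tools}

Let $U\subset\Rn$ be a bounded open set, $U_T=U\times(0,T)$, and $f\in L^{q,r}(U_T)=L^r(0,T;L^q(U))$. Throughout, $p\ge2$ and $q,r\in[1,\infty]$ satisfy
\begin{equation}\label{range}
\nu:=1-\frac1r-\frac n{pq}>0\qquad\text{and}\qquad\frac2r+\frac nq>1 .
\end{equation}
The letters $c,C$ denote positive constants depending only on $n,p,q,r$. The field $A(\xi)=|\xi|^{p-2}\xi$ obeys the elementary inequalities
\begin{equation}\label{structure}
\begin{aligned}
(A(\xi)-A(\xi'))\cdot(\xi-\xi')&\ge c\,(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2,\\
|A(\xi)-A(\xi')|&\le C\,(|\xi|+|\xi'|)^{p-2}|\xi-\xi'| .
\end{aligned}
\end{equation}

\begin{definition}
A weak solution of \eqref{eq} in $U_T$ is a function
$$u\in C_{\rm loc}\big(0,T;L^2_{\rm loc}(U)\big)\cap L^p_{\rm loc}\big(0,T;W^{1,p}_{\rm loc}(U)\big)$$
such that $u_t-\mathrm{div}\,A(\nabla u)=f$ in the sense of distributions.
\end{definition}

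The equation will be used only through the following chain rule. Let $a,b$ be bounded weak solutions with sources $f_1,f_2$. Let $\Phi(x,t,a,b)$ be of class $C^2$ and vanish for $x$ outside a compact subset of $U$. Then $t\mapsto\int\Phi\,dx$ is locally absolutely continuous, and
\begin{equation}\label{chain}
\frac d{dt}\int\Phi\,dx+\int\big\{A(\nabla a)\cdot\nabla\Phi_a+A(\nabla b)\cdot\nabla\Phi_b\big\}\,dx
=\int\big\{\Phi_t+f_1\Phi_a+f_2\Phi_b\big\}\,dx ,
\end{equation}
where $\nabla$ acts on the composite functions. To see this, test the equations for the Steklov averages $a^\tau=\frac1\tau\int_t^{t+\tau}a$ and $b^\tau$ with $\Phi_a$ and $\Phi_b$ evaluated at $(x,t,a^\tau,b^\tau)$, add, and integrate between two times. As $\tau\to0$, the test functions stay bounded and converge in $L^p(W^{1,p})$. Locally, the averaged fluxes converge in $L^{p'}$, the averaged sources in $L^1$, and $a^\tau,b^\tau$ in $L^2$ at every time. So each term passes to the limit.

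Let $G_1=B_1\times(-1,0)$. Functions on $G_1$ are extended by zero for $x\notin B_1$. Fix a smooth $\zeta(x,t)\in[0,1]$ that equals $1$ on $B_{1/2}\times[-\frac12,0]$ and vanishes if $|x|\ge\frac34$ or $t\le-\frac34$. Put $\eta=\zeta^p$, so that $|\nabla\eta|^p\le C\eta^{p-1}$, and
$$\delta_hu(x,t)=u(x+h,t)-u(x,t),\qquad W_h=\eta\,\delta_hu .$$
In the next estimate, the whole effect of the cutoff is that of a bounded source. Its constants may also depend on $s$, which will later be fixed in terms of $n,p,q,r$.

\begin{lemma}[Energy estimate for differences]\label{energy}
Let $u$ be a weak solution of \eqref{eq} in $G_1$ with $|u|\le1$. Let $s>p$ be an even integer, $m=s+p-2$ and $|h|\le\frac18$. Write $W=W_h$, $Z=|W|^{\frac mp-1}W$ and $g=|f|+|f(\cdot+h,\cdot)|$. Then
\begin{equation}\label{en}
\E:=\sup_{-1<t<0}\int_{B_1}W^s\,dx+\iint_{G_1}|\nabla Z|^p\,dxdt\le C\iint_{G_1}(1+g)\,|W|^{s-1}\,dxdt .
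\end{equation}
\end{lemma}

\begin{proof}
Let $a=u(\cdot+h,\cdot)$, $b=u$ and $w=a-b$. We apply \eqref{chain} in $B_{7/8}\times(-1,0)$ to
$$\Phi=P\,W^s=P\,\eta^sw^s,\qquad P=K+a^2+b^2,$$
where $K\ge2$ is to be chosen. Note that $K\le P\le2K$, and that
$$\Phi_a=s\eta^sPw^{s-1}+2aW^s,\qquad \Phi_b=-s\eta^sPw^{s-1}+2bW^s .$$
The integrand of the second integral in \eqref{chain} is therefore
\begin{align*}
J={}&s\big(A(\nabla a)-A(\nabla b)\big)\cdot\nabla\big(\eta^sPw^{s-1}\big)\\
&+2W^s\big(A(\nabla a)\cdot\nabla a+A(\nabla b)\cdot\nabla b\big)
+2\big(aA(\nabla a)+bA(\nabla b)\big)\cdot\nabla (W^s).
\end{align*}
Set $\gamma=|\nabla a|+|\nabla b|$ and
$$\Theta=\gamma^{p-2}W^{s-2},\qquad X=\eta|\nabla w|,\qquad Y=\gamma|W|,\qquad S=|w|\,|\nabla\eta| .$$
By \eqref{structure}, the first term of $J$ is at least $\Theta(cKX^2-CXY-CKXS)$; the three parts come from differentiating $w$, $P$ and $\eta$, respectively. The second term is at least $c\,\Theta Y^2$. Since $|\nabla W|\le X+S$, the third is at least $-C\Theta Y(X+S)$. None of these constants depends on $K$. By Cauchy's inequality, we can thus fix $K$ so large that
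$$J\ge\Theta\,(X^2+cY^2-CS^2).$$
Our choice of $\eta$ gives $S^p\le C|W|^{p-1}$. Hence, by Young's inequality, for any $\delta>0$,
$$\Theta S^2=(\Theta Y^2)^{1-\frac2p}\big(|W|^{s-p}S^p\big)^{\frac2p}\le\delta\,\Theta Y^2+C_\delta|W|^{s-1},$$
and so $J\ge\Theta X^2-C|W|^{s-1}$. On the other hand, as $X\le\gamma$ and $|W|\le2$,
$$|\nabla Z|^p\le CW^{s-2}(X^p+S^p)\le C\Theta X^2+C|W|^{s-1}.$$
Finally, $|\Phi_t|+|\Phi_a|+|\Phi_b|\le C|W|^{s-1}$. We conclude from \eqref{chain} that
$$\frac d{dt}\int PW^s\,dx+c\int|\nabla Z|^p\,dx\le C\int(1+g)|W|^{s-1}\,dx .$$
Since $W=0$ for $t\le-\frac34$, integration in time gives \eqref{en}.
\end{proof}

To handle the source, we recall the Gagliardo--Nirenberg inequality \cite{Nir}: if $\mu:=\frac n{pq}<1$ and $Z\in W^{1,p}(\Rn)$, then $\|Z\|_{pq'}\le C\|\nabla Z\|_p^{\mu}\|Z\|_p^{1-\mu}$. Since $1-\mu=\frac1r+\nu$, at almost every time
$$\int g|Z|^p\,dx\le C\|g\|_q\Big(\int|\nabla Z|^p\,dx\Big)^{\mu}\Big(\int|Z|^p\,dx\Big)^{\frac1r+\nu}.$$
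In the setting of Lemma \ref{energy}, $\int|Z|^p\,dx\le2^{p-2}\E$ at every time. H\"older's inequality in $t$, with exponents $r$, $1/\mu$ and $1/\nu$, then gives
\begin{equation}\label{source}
\iint_{G_1}g|Z|^p\,dxdt\le C\|f\|_{L^{q,r}(G_1)}\,\E^{1-\nu}\Big(\iint_{G_1}|Z|^p\,dxdt\Big)^{\nu}.
\end{equation}

\section{The sharp H\"older estimate}

The exponents of the introduction can be written as
\begin{equation}\label{alpha}
\alpha=\frac{p\nu}{\Gamma},\qquad\theta=p-(p-2)\alpha,\qquad\text{where}\quad\Gamma=p-1-\frac{p-2}r\in[1,p-1].
\end{equation}
By \eqref{range}, $\nu<\alpha<1$ and $2\le\theta\le p$. Let $G_\tau=B_\tau\times(-\tau^\theta,0)$. We fix, once and for all, an even integer $s$ so large that
$$\sigma:=\frac{n+p}s<\nu\qquad\text{and}\qquad\beta:=\alpha+2\sigma<1 .$$
We begin with the oscillation in space, which is the main step.

\begin{lemma}[Oscillation in space]\label{space}
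Let $u$ be a weak solution of \eqref{eq} in $G_1$, with $|u|\le1$ and $\|f\|_{L^{q,r}(G_1)}\le\epsilon^{p-1}$ for some $\epsilon\in(0,1]$. Set $\omega(\rho)=\rho^\beta+\epsilon\rho^\nu$. Then $u$ is continuous in $B_{1/2}\times(-\frac12,0)$, and
\begin{equation}\label{oscx}
\osc_Bu(\cdot,t)\le C\rho^{-\sigma}\omega(\rho)
\end{equation}
for every $t\in(-\frac12,0)$ and every ball $B\subset B_{1/2}$ of radius $\rho\le\frac1{16}$.
\end{lemma}

\begin{proof}
Define $N(h)=\|W_h\|_{L^m(G_1)}$. For $0<|h|\le\frac18$ we use the notation of Lemma \ref{energy} and abbreviate $N=N(h)$, $\omega=\omega(|h|)$ and $F=|h|^p\E$. Note that $N^m=\iint|Z|^p$, and that $F$ is finite by \eqref{en}.

For any $k>0$ we have $|W|^{s-1}\le k^{s-1}+k^{1-p}|Z|^p$. So \eqref{en} and \eqref{source} yield
$$\E\le Ck^{s-1}+Ck^{1-p}\big(N^m+\epsilon^{p-1}\E^{1-\nu}N^{m\nu}\big).$$
Multiply by $|h|^p$ and take $k=L\omega$, with $L\ge1$. Both $|h|^p$ and $\epsilon^{p-1}|h|^{p\nu}$ are at most $\omega^{p-1}$, and $F^{1-\nu}N^{m\nu}\le F+N^m$. Thus
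$$F\le CL^{s-1}\omega^m+CL^{-1}(N^m+F),$$
and, for all large $L$, with $C$ independent of $L$,
\begin{equation}\label{F}
F^{1/m}\le CL\,\omega+CL^{-1/m}N .
\end{equation}

Next we use the identity
$$2W_h=W_{2h}-\delta_hW_h+(\delta_h\eta)\,\delta_hu(\cdot+h,\cdot).$$
Its last term is bounded by $C|h|\le C\omega$. Since $m\ge p$, we have $|\delta_hW_h|^m\le C|\delta_hZ|^p$, while $\iint|\delta_hZ|^p\le|h|^p\iint|\nabla Z|^p\le F$. Taking $L^m$ norms and using \eqref{F}, we get
$$\big(1-CL^{-1/m}\big)N(h)\le\tfrac12N(2h)+CL\,\omega(|h|).$$
Now $\omega(2\rho)\le2^\beta\omega(\rho)$ and $\beta<1$. We can therefore fix $L$ so large that
$$\frac{N(h)}{\omega(|h|)}\le\vartheta\,\frac{N(2h)}{\omega(2|h|)}+C,\qquad\vartheta=\frac{2^{\beta-1}}{1-CL^{-1/m}}\in(0,1).$$
For $|h|>\frac18$ the quotient $N(h)/\omega(|h|)$ is trivially at most $C$. Any $h\ne0$ reaches this range after finitely many doublings, so $N\le C\omega$ for all $h\neq0$. By \eqref{F}, $F\le C\omega^m\le C\omega^s$. Recalling the definition of $\E$, we obtain
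\begin{equation}\label{nik}
\|\delta_hu(\cdot,t)\|_{L^s(B_{1/2})}\le C|h|^{-p/s}\omega(|h|),\qquad 0<|h|\le\tfrac18,\quad-\tfrac12<t<0 .
\end{equation}

It remains to run Morrey's argument. The right side of \eqref{nik} increases with $|h|$, because $p/s<\nu$. If $B'\subset B$ is a ball of radius $\rho/2$, the means of $u(\cdot,t)$ over $B$ and $B'$ thus differ by at most
$$C\rho^{-2n}\int_{|h|<2\rho}\int_B|\delta_hu|\,dx\,dh\le C\rho^{-\sigma}\omega(\rho).$$
Apply this along nested balls of radii $2^{-j}\rho$ shrinking to a Lebesgue point of $u(\cdot,t)$ in $B$. The $j$-th term is at most $C2^{-j(\nu-\sigma)}\rho^{-\sigma}\omega(\rho)$, and summing gives \eqref{oscx}. In particular, the functions $u(\cdot,t)$ have equicontinuous representatives. As they depend continuously on $t$ in $L^2_{\rm loc}$, $u$ is jointly continuous.
\end{proof}

A second use of the chain rule controls the oscillation in time.

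\begin{lemma}[Decay of the oscillation]\label{decay}
There are $\lambda\in(0,\frac1{16}]$ and $\epsilon_0\in(0,1]$, depending only on $n,p,q,r$, such that every weak solution of \eqref{eq} in $G_1$ with $|u|\le1$ and $\|f\|_{L^{q,r}(G_1)}\le\epsilon_0$ satisfies
$$\osc_{G_\lambda}u\le\lambda^\alpha .$$
\end{lemma}

\begin{proof}
With $\lambda$ to be chosen, take $\epsilon=\lambda^{n+1}$ and $\epsilon_0=\epsilon^{p-1}$. By Lemma \ref{space},
\begin{equation}\label{kappa}
\osc_{B_\lambda}u(\cdot,t)\le\kappa:=C\lambda^{\alpha+\sigma},\qquad-\lambda^\theta<t<0 .
\end{equation}
Let $\chi\in C_0^\infty(B_\lambda)$ satisfy $0\le\chi\le1$, $\chi=1$ on $B_{\lambda/2}$ and $|\nabla\chi|\le C/\lambda$. Put $I(t)=\int\chi^pe^{u/\kappa}\,dx$. By \eqref{chain} and Young's inequality,
\begin{align*}
\kappa I'&\le\int e^{u/\kappa}\Big\{-\kappa^{-1}\chi^p|\nabla u|^p+p\chi^{p-1}|\nabla u|^{p-1}|\nabla\chi|+\chi^p|f|\Big\}\,dx\\
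&\le\int_{B_\lambda}e^{u/\kappa}\big\{C\kappa^{p-1}\lambda^{-p}+|f|\big\}\,dx .
\end{align*}
By \eqref{kappa}, $e^{u/\kappa}\le C\lambda^{-n}I$ in $B_\lambda$. Hence
$$\kappa\,(\log I)'\le C\kappa^{p-1}\lambda^{-p}+C\lambda^{-n}\int_{B_\lambda}|f|\,dx .$$
The number $\kappa\log\big(I(t)/\int\chi^p\big)$ lies between the infimum and the supremum of $u(\cdot,t)$ on $B_\lambda$. So, for two points of $G_\lambda$ with $t_1\le t_2$,
$$u(x_2,t_2)-u(x_1,t_1)\le2\kappa+C\kappa^{p-1}\lambda^{\theta-p}+C\lambda^{-n}\epsilon\le C\lambda^{\alpha+\sigma},$$
where we used $\kappa^{p-2}\lambda^{\theta-p}=(\kappa\lambda^{-\alpha})^{p-2}\le C$. The same bound holds for $-u$. It suffices to choose $\lambda$ with $C\lambda^\sigma\le1$.
\end{proof}

We now iterate, as in \cite{TU}. For $z_0=(x_0,t_0)$ and $R,M>0$, let
$$Q(z_0;R,M)=B_R(x_0)\times(t_0-M^{2-p}R^p,\,t_0).$$
If $u$ solves \eqref{eq} in $Q=Q(z_0;R,M)$ and $c_0\in\mathbb R$, then
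\begin{equation}\label{scale}
v(x,t)=\frac{u(x_0+Rx,\,t_0+M^{2-p}R^pt)-c_0}M
\end{equation}
solves it in $G_1$, with source $\tilde f=M^{1-p}R^pf(x_0+Rx,\,t_0+M^{2-p}R^pt)$. A change of variables gives
\begin{equation}\label{norm}
\|\tilde f\|_{L^{q,r}(G_1)}=M^{-\Gamma}R^{p\nu}\|f\|_{L^{q,r}(Q)}=(R^\alpha/M)^\Gamma\|f\|_{L^{q,r}(Q)} .
\end{equation}
This is where the value of $\alpha$ matters. Note also that $G_\rho$ corresponds to the cylinder $Q_\rho:=Q(z_0;\rho R,\rho^\alpha M)$.

\begin{theorem}\label{iteration}
Let $u$ be a weak solution of \eqref{eq} in $Q=Q(z_0;R,M)$, with
$$\osc_Qu\le M\qquad\text{and}\qquad(R^\alpha/M)^\Gamma\|f\|_{L^{q,r}(Q)}\le\epsilon_0 .$$
Then $\osc_{Q_\rho}u\le(\rho/\lambda)^\alpha M$ for $0<\rho\le1$.
\end{theorem}

\begin{proof}
Lemma \ref{decay} applies to \eqref{scale} with $c_0=\inf_Qu$, and gives $\osc_{Q_\lambda}u\le\lambda^\alpha M$. Replacing $(R,M)$ by $(\lambda R,\lambda^\alpha M)$ does not change $R^\alpha/M$, so the hypotheses hold again in $Q_\lambda$. By induction, $\osc_{Q_{\lambda^j}}u\le\lambda^{j\alpha}M$ for all $j\ge0$. Now choose $j$ with $\lambda^{j+1}<\rho\le\lambda^j$.
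\end{proof}

The following is the main theorem of \cite{TU}, with the dependence on the two norms made explicit.

\begin{theorem}\label{main}
Let $p\ge2$, and let $u$ be a locally bounded weak solution of \eqref{eq}, with $f\in L^{q,r}$ and $q,r$ as in \eqref{range}. Then $u$ is locally H\"older continuous, with exponent $\alpha$ in space and $\alpha/\theta$ in time. If $u$ is such a solution in $G_1$, then for all $(x_0,t_0),(x_1,t_1)\in G_{1/2}$ we have $|u(x_0,t_0)|\le M$ and
\begin{equation}\label{holder}
|u(x_1,t_1)-u(x_0,t_0)|\le CM\Big(|x_1-x_0|^\alpha+\big(M^{p-2}|t_1-t_0|\big)^{\alpha/\theta}\Big),
\end{equation}
where
$$M=C\Big(1+\|f\|_{L^{q,r}(G_1)}^{1/\Gamma}+\|u\|_{L^p(G_1)}^{p/2}\Big).$$
In particular, $\|u\|_{C^{0;\alpha,\alpha/\theta}(G_{1/2})}$ is bounded in terms of $n,p,q,r$, $\|f\|_{L^{q,r}(G_1)}$ and $\|u\|_{L^p(G_1)}$.
\end{theorem}

\begin{proof}
Near any point, \eqref{scale} with $R$ small and $M$ large puts us in the setting of Lemma \ref{space}, so $u$ is continuous. By translation and scaling, it is enough to prove the estimates in $G_1$. Let $M_0=1+(\|f\|_{L^{q,r}(G_1)}/\epsilon_0)^{1/\Gamma}$. Whenever $R\le1$ and $M\ge M_0$, the cylinder $Q(z_0;R,M)$ has height at most $R$; if it lies in $G_1$, the condition on $f$ in Theorem \ref{iteration} holds.

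We first bound $u$. Put $\ell=\frac{n+p}2$ and $d(x,t)=\min\{\frac78-|x|,\,t+\frac34\}$. Given $t_*\in(-\frac34,0)$, let $H$ be the maximum of $d^\ell|u|$ on $\overline B_{7/8}\times[-\frac34,t_*]$, attained at $z_0$. Suppose that $H\ge M_0$, and take
$$R=\tfrac12d(z_0),\qquad M'=2HR^{-\ell}\ge M_0 .$$
In $Q(z_0;R,M')$ we have $d\ge R$, hence $|u|\le M'/2$, while $|u(z_0)|=2^{-\ell-1}M'$. Apply Theorem \ref{iteration} with $(\rho/\lambda)^\alpha=2^{-\ell-2}$. It shows that $|u|\ge2^{-\ell-2}M'$ in $Q_\rho$, a cylinder of measure $c(M')^{2-p}R^{2\ell}$. Therefore
$$\|u\|_{L^p(G_1)}^p\ge c\,(M')^2R^{2\ell}=4cH^2 .$$
In every case, then, $H\le M_0+C\|u\|_{L^p(G_1)}^{p/2}$. Since $d\ge\frac18$ in $B_{3/4}\times(-\frac12,0)$ and $t_*$ is arbitrary, $|u|\le M/2$ in that cylinder, for some $M\ge M_0$ of the stated form.

Now let $z_0=(x_0,t_0)$ and $z_1=(x_1,t_1)$ be distinct points of $G_{1/2}$, with $t_1\le t_0$. Take $R=\frac14$, so that $Q(z_0;R,M)\subset B_{3/4}\times(-\frac12,0)$, and set
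$$\rho=\frac{|x_1-x_0|}R+\Big(\frac{M^{p-2}(t_0-t_1)}{R^p}\Big)^{1/\theta}.$$
If $\rho\le1$, both points lie in the closure of $Q_\rho$, and Theorem \ref{iteration} gives $|u(z_1)-u(z_0)|\le(\rho/\lambda)^\alpha M$. If $\rho>1$, the same bound is trivial. This proves \eqref{holder}.
\end{proof}

\section{Generalizations and limits}

We used only two properties of the operator: it commutes with translations in $x$, and its flux vanishes at the origin and satisfies \eqref{structure}. Theorem \ref{main} therefore holds, with the same proof, for
$$u_t-\mathrm{div}\,\mathcal A(t,\nabla u)=f,$$
provided $\mathcal A(t,0)=0$ and $\mathcal A(t,\cdot)$ satisfies \eqref{structure} uniformly in $t$. The dependence on $t$ may be merely measurable, and the constants then depend also on those in \eqref{structure}. Indeed, the function \eqref{scale} solves the equation with flux
$$(R/M)^{p-1}\mathcal A\big(t_0+M^{2-p}R^pt,\;M\xi/R\big),$$
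and $-u$ solves the one with flux $-\mathcal A(t,-\xi)$. Both fluxes satisfy \eqref{structure} with unchanged constants. Fluxes that depend on $x$ are not covered by the argument as it stands.

When $f=0$ we may take any admissible pair $(q,r)$, and Theorem \ref{main} shows that locally bounded $p$-caloric functions are locally $C^{0,\alpha}$ in space for every $\alpha<1$. The method stops short of their Lipschitz continuity, because the inequality $\vartheta<1$ in Lemma \ref{space} requires $\beta<1$. In the range \eqref{range}, that endpoint is never needed.

\end{document}
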